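# $CP$ violating trilinear gauge couplings from $B\to K^*\ell^+\ell^-$ at next-to-leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop QCD corrections to the $b\to s\gamma$ dipole coefficient induced by the $CP$ violating $WW\gamma$ couplings $\tilde\kappa$ and $\tilde\lambda$. The result is cutoff independent and is given in closed form for any top mass. At the $b$ scale, ${\rm Im}\,C_7=0.269\,\tilde\kappa+0.073\,\tilde\lambda$. The corrections reduce the scale dependence of the first coefficient from 7% to 1.5% and lower the second by a fifth. Using an asymmetry from which charm loops cancel, we estimate that $10^4$ $B\to K^*e^+e^-$ events can yield $|\tilde\kappa+0.27\tilde\lambda|<0.22$ at 90% C.L., in place of the earlier projection $|\tilde\kappa|<0.42$.

---

In the Standard Model (SM) the electric dipole and magnetic quadrupole moments of the $W$ boson are far too small to observe, so that a signal of either would reveal a new source of $CP$ violation. Rare $B$ decays are sensitive to these moments through penguin loops. Sinha and Sinha [1] showed that an angular asymmetry in $B\to K^*\ell^+\ell^-$ measures them linearly, with no need for a cutoff or a strong phase. They projected $|\tilde\kappa|<0.42$ and $|\tilde\lambda|<1.25$ at 90% C.L. from $10^4$ events. Two theoretical limitations affect that result. The loop is known only at leading order (LO) in QCD, and the asymmetry is proportional to a vector coupling which receives long distance charm contributions. We address both here. Our main result is the next-to-leading order (NLO) calculation of the loop.

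The couplings are defined by [2]

$$
{\cal L}=-ie\Big[\tilde\kappa\,W^\dagger_\alpha W_\beta\tilde F^{\alpha\beta}+\frac{\tilde\lambda}{M_W^2}W^\dagger_{\alpha\beta}W^\beta{}_\sigma\tilde F^{\sigma\alpha}\Big],\tag{1}
$$

where $\tilde F$ is the dual photon field strength. As in Ref. [1], we assume that there is no other new interaction. Direct limits now come from diboson production at the LHC [3]. Electric dipole moments (EDMs) give the strongest single-coupling limits [4,5], but these depend on the cutoff and allow cancellations, which is why $b\to s$ transitions enter global analyses [5]. The contribution of anomalous $WW\gamma$ couplings to $b\to s\gamma$ has been evaluated at one loop in Refs. [1,6,7], and as part of the one-loop matching of the SM effective theory [8]. Two-loop QCD matching has long been available for the SM and for two Higgs doublet models [9]. To our knowledge it has not been done for Eq. (1).

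The effective Hamiltonian is $-\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_iC_iO_i$, with

$$
O_7=\frac{e\,m_b}{16\pi^2}\,\bar s\sigma_{\mu\nu}P_Rb\,F^{\mu\nu},\qquad O_{9(10)}=\frac{e^2}{16\pi^2}\,\bar s\gamma_\mu P_Lb\;\bar\ell\gamma^\mu(\gamma_5)\ell .
$$

Our $C_9$ and $C_{10}$ are the $C_8$ and $C_9$ of Ref. [1]. They receive no term linear in $\tilde\kappa$ or $\tilde\lambda$ at any order in $\alpha_s$, up to corrections of order $m_b^2/M_W^2$. Indeed, for massless down-type quarks the CKM matrix can be rotated away, and the flavour diagonal current-current operators are then $CP$ even. The anomalous $WWZ$ vertex is suppressed by $m_b^2/M_Z^2$, and a gluonic dipole requires another electroweak loop. Only $C_7$ is therefore shifted. With the sign convention of Ref. [1],

$$
C_7=C_7^{SM}+i\tilde\kappa\,C^{\tilde\kappa}+i\tilde\lambda\,C^{\tilde\lambda},\qquad
C^{j}(\mu_0)=C_0^j+a\Big[C_1^j+4C_0^j\ln\frac{\mu_0^2}{m_t^2}\Big],\tag{2}
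$$

where $a=\alpha_s(\mu_0)/3\pi$ and $m_t$ is the $\overline{\rm MS}$ mass $m_t(m_t)$. Let

$$
x=\frac{m_t^2}{M_W^2},\quad u=x-1,\quad D={\rm Li}_2\Big(1-\frac1x\Big),\quad H=\frac{\pi^2}{6}+D+\frac12\ln^2x .
$$

The one-loop functions are

$$
C_0^{\tilde\kappa}=\frac{x}{2u^2}+\frac{x^2(x-3)}{4u^3}\ln x,\qquad C_0^{\tilde\lambda}=\frac{x(x+1)}{4u^2}-\frac{x^2}{2u^3}\ln x,\tag{3}
$$

and we find the two-loop functions to be

$$
\begin{aligned}
C_1^{\tilde\kappa}&=H+\frac{x^2(9-2x)}{u^3}D-\frac{x(x^2-11x-2)}{u^4}\ln x+\frac{x(7x^2-54x-1)}{4u^3},\\
C_1^{\tilde\lambda}&=\frac{x^2(3x+11)}{2u^3}D-\frac{x(x^3-16x^2-23x-10)}{4u^4}\ln x-\frac{2x(x+1)(2x+1)}{u^3}.
\end{aligned}\tag{4}
$$

Eq. (3) agrees with Ref. [1]. The relative sign of its two functions is quoted differently in Ref. [7]; ours follows from Eq. (5) below. The derivation uses only the antisymmetry of $\tilde F$. Hence Eq. (4) also gives the NLO contribution of the $CP$ conserving couplings $\Delta\kappa$ and $\lambda$ to $C_7$.

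We now derive these results. The photon is attached to the $W$ and the gluon to the quark line, so that the two loops can be integrated one after the other. The anomalous vertex is already linear in the photon momentum $q$. At dimension six, terms with a further power of $q$ contain $q_\mu F^{\mu\nu}$ or $q_\mu\tilde F^{\mu\nu}$, which vanish for a real photon. We may thus set $q=0$ in the loops. In unitary gauge, the vertex and the two $W$ propagators of momentum $k$ combine into

$$
\frac{\tilde\kappa\big[\tilde F-\frac{k^2}{M_W^2}\tilde F^L\big]_{\alpha\beta}+\tilde\lambda\frac{k^2}{M_W^2}\big[\tilde F-\tilde F^L\big]_{\alpha\beta}}{(k^2-M_W^2)^2},\qquad
\tilde F^L_{\alpha\beta}=\frac{k_\alpha k^\mu\tilde F_{\mu\beta}+\tilde F_{\alpha\mu}k^\mu k_\beta}{k^2}.\tag{5}
$$

This multiplies the quark line $T^{\alpha\beta}$, which we expand to first order in $m_b$ and in the external quark momentum $p$. We follow the off-shell matching method of Ref. [10], regulating both ultraviolet and infrared divergences in $d=4-2\epsilon$ dimensions. No traces occur, and $\gamma_5$ is taken to anticommute. Operators that vanish by the equations of motion are removed by the rules $\bar s\not p=0$ and $\not p\,b=m_bb$.

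Reversing the order of the Dirac matrices maps the sum of the $p$ terms to itself, with $\alpha\leftrightarrow\beta$. After contraction with Eq. (5), only their part with three antisymmetrized matrices, $\gamma^{\alpha\beta\rho}$, survives. Averaging over the direction of $k$ then leaves the single structure

$$
E=\tilde F_{\alpha\beta}\,p_\rho\gamma^{\alpha\beta\rho}P_L=\tfrac12m_b\tilde F_{\alpha\beta}\gamma^\alpha\gamma^\beta P_R ,
$$

which is the dipole operator. We define two functions $t$ and $y$ by

$$
\tilde F_{\alpha\beta}T^{\alpha\beta}\to t\,E,\qquad \tilde F^L_{\alpha\beta}T^{\alpha\beta}\to\frac2d\,y\,E .\tag{6}
$$

The factor $2/d$ is the angular average of $\tilde F^L$.

Choose $\mu_0=m_t$ and units in which $m_t=1$, and write $z=-k^2$, $Z=1+z$, $L=\ln Z$ and $K=k+p$. At lowest order $T^{\alpha\beta}=\gamma^\alpha\not K\gamma^\beta P_L/(K^2-1)$, which gives

$$
y_0=\frac1Z,\qquad t_0=\frac1Z-\frac{2z}{dZ^2}.\tag{7}
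$$

At order $a$ there are four diagrams. One is the top self energy. Corrections on the external legs are scaleless. In Feynman gauge, with $P=(\ell+k)^2-1$ and $\int_\ell=e^{\epsilon\gamma_E}\int d^d\ell/(i\pi^{d/2})$, the box and the correction to the $b$ vertex are

$$
\begin{aligned}
T_B^{\alpha\beta}&=\int_\ell\frac{\gamma^\rho\not\ell\,\gamma^\alpha(\not\ell+\not k)\gamma^\beta P_L(\not\ell+m_b)\gamma_\rho}{(\ell^2)^2\,P\,(\ell-p)^2},\\
T_V^{\alpha\beta}&=\frac{\gamma^\alpha}{K^2-1}\int_\ell\frac{\big[\not K\gamma^\rho(\not\ell+\not k)+\gamma^\rho\big]\gamma^\beta P_L(\not\ell+m_b)\gamma_\rho}{\ell^2\,P\,(\ell-p)^2}.
\end{aligned}\tag{8}
$$

The correction to the $s$ vertex doubles the $p$ terms of $T_V$ and has no $m_b$ term.

To reduce these, use $\gamma^\rho\Gamma_n\gamma_\rho=(-1)^n(d-2n)\Gamma_n$ for an antisymmetrized product of $n$ matrices, and expand $1/(\ell-p)^2=1/\ell^2+2\ell\cdot p/(\ell^2)^2$. Define

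$$
w=\ell\cdot k,\qquad r=\frac{\ell^2+w^2/z}{d-1},\qquad\langle X\rangle_n=\int_\ell\frac{X}{(\ell^2)^nP}.
$$

The components of $\ell$ transverse to $k$ are averaged as $\ell_\perp^\mu\ell_\perp^\nu\to r\,g_\perp^{\mu\nu}$.

The self energy replaces $1/(K^2-1)$ by a function $G$, evaluated at $-K^2$. Including the mass counterterm $\delta m_t^2=-6a/\epsilon$,

$$
\begin{gathered}
G(z)=\frac{(2-d)(1-z)\langle1-w/z\rangle_1+2d\langle1\rangle_1-6/\epsilon}{Z^2},\\
y_S=-G,\qquad t_S=-G-\frac2d\,z\,G' .
\end{gathered}\tag{9}
$$

In the box, $\gamma^\alpha(\not\ell+\not k)\gamma^\beta\to-(\ell+k)_\rho\gamma^{\alpha\beta\rho}$. Here $k$ drops out of $y$, and it averages to $\ell\,w/\ell^2$ in $t$. Since $\not\ell$ commutes with $\ell_\rho\gamma^{\alpha\beta\rho}$,

$$
y_B=-2c\,\langle r\rangle_3,\qquad t_B=-\frac{2c}{d}\langle\ell^2+w\rangle_3,\qquad c=(6-d)+(d-2)(d-4).\tag{10}
$$

The two parts of $c$ come from the $p$ and $m_b$ terms respectively.

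For the vertex we need

$$
\gamma^\rho(\not\ell+\not k)\gamma^\beta\not\ell\gamma_\rho=(2-d)\big[(\ell+k)^\beta\not\ell+\ell^\beta(\not\ell+\not k)-(\ell^2+w)\gamma^\beta\big]+(6-d)k_\mu\ell_\nu\gamma^{\mu\beta\nu}.\tag{11}
$$

At $p=0$ this integrates to $v_1\gamma^\beta+v_2k^\beta\not k/k^2$, with

$$
v_1=(2-d)\langle2r-\ell^2-w\rangle_2,\qquad v_2=2(2-d)\langle\ell^2+w-d\,r\rangle_2 .
$$

The two vertex diagrams together give, up to terms of order $\epsilon$,

$$
\begin{aligned}
y_V={}&\frac{2v_1+v_2}{Z}-\frac2Z\big\langle(2-d)(2w-z)r-(6-d)zr+2(d-4)r\big\rangle_3\\
&-\frac{2(d-2)}{Z}\langle w-Z\rangle_2,\\[1ex]
t_V={}&2v_1t_0+\frac{2v_2}{dZ}-\frac{4}{dZ}\big\langle(2-d)\big[w(\ell^2+w)-zr\big]-(6-d)(d-2)zr+(d-4)\ell^2\big\rangle_3\\
&-\frac{2(d-2)}{Z}\Big\langle\frac{d-2}{d}(w-z)-1\Big\rangle_2 .
\end{aligned}\tag{12}
$$

The terms with $v_{1,2}$ come from the $p$ dependence of the outer top propagator. The brackets $\langle\ \rangle_3$ come from that of the gluon propagator. Their three entries correspond to the two parts of Eq. (11) and to the lone $\gamma^\rho$ in Eq. (8). The last terms are those proportional to $m_b$.

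Integrals without $P$ are scaleless, so that $2\langle wX\rangle_n=Z\langle X\rangle_n-\langle X\rangle_{n-1}$. Also $w^2=z[(d-1)r-\ell^2]$. The remaining integrals need one Feynman parameter $\xi$, with denominator $\xi[1+(1-\xi)z]$, and are

$$
\begin{aligned}
\langle1\rangle_0&=\frac1\epsilon+1,&\langle1\rangle_1&=\frac1\epsilon+2-\frac{ZL}{z},\\
\langle1\rangle_2&=\frac1Z\Big(\frac1\epsilon-L+\frac Lz\Big),&\langle1\rangle_3&=\frac1{Z^3}\Big(\frac1\epsilon+1-z-2L\Big),\\
4\langle r\rangle_2&=\frac1\epsilon+2-\frac1z-L+\frac L{z^2},\quad&4\langle r\rangle_3&=\langle1\rangle_2+\frac1z-\frac L{z^2}.
\end{aligned}\tag{13}
$$

Keeping $t_0$ in $d$ dimensions, we obtain

$$
\begin{aligned}
y_S&=-\frac{y_0}{\epsilon}-\frac{1+10z+z^2}{zZ^2}+\frac{1+6z+z^2}{z^2Z}L,&\quad t_S&=-\frac{t_0}{\epsilon}-\frac{6-2z}{Z^3}+\frac{5+2z+z^2}{2zZ^2}L,\\
y_B&=-\frac{y_0}{\epsilon}-\frac1{zZ}+\frac{1+z^2}{z^2Z}L,&t_B&=-\frac{t_0}{\epsilon}+\frac{z}{2Z^2}-\frac{1-2z-z^2}{2zZ^2}L,\\
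y_V&=\frac{6y_0}{\epsilon}+\frac{1-6L}{Z},&t_V&=\frac{6t_0}{\epsilon}-\frac2{Z^2}+\frac{3(1-2z-z^2)}{zZ^2}L .
\end{aligned}\tag{14}
$$

All loops in the effective theory are scaleless, so this amplitude equals the bare coefficient of $O_7$. The known anomalous dimension $\gamma^{(0)}_{77}=32/3$ [11] requires that coefficient to be $C_7(1+4a/\epsilon)$. The poles in Eq. (14) sum to exactly this form at every $z$. Removing them gives $y=y_0+ay_1$ and $t=t_0+at_1$, with

$$
y_1=-\frac{2(1+5z)}{zZ^2}+\frac{2(1+3z-2z^2)}{z^2Z}L,\qquad t_1=\frac{z^2+z-16}{2Z^3}+\frac{5-4z-2z^2}{zZ^2}L .\tag{15}
$$

The same pole fixes the logarithm of $\mu_0$ in Eq. (2).

There are two checks on the finite parts. At $k=0$ no direction is preferred, and $t$ must equal $y$. This holds separately for the three rows of Eq. (14), whose finite parts tend to $-7/2$, $-1/2$ and $1$. Further, $\tilde F^L$ contracts one of the weak currents with $k$, so that $y$ can be calculated a second time by replacing that current with its divergence. The terms of the divergences proportional to $m_t$ cancel between the two currents. The term proportional to $m_b$ gives

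$$
y_S+y_B+y_V=-G+\frac1Z\Big[v_1+\big\langle d(\ell^2+w)+(d-2)w/z\big\rangle_2\Big],
$$

in agreement with Eq. (14).

Unitarity of the CKM matrix subtracts the same functions for a massless quark. These are the large $z$ limits,

$$
\bar y=\frac{1-4a\ln z}{z},\qquad\bar t=\frac{1+a(1-4\ln z)}{2z}.
$$

Set $f=z(t-\bar t\,)$ and $g=z(y-\bar y)/2$. At lowest order $f_0=-1/(2Z^2)$ and $g_0=-1/(2Z)$, while

$$
\begin{aligned}
f_1&=\frac8{Z^3}-\frac{15}{2Z^2}-\frac1Z+\frac{7L}{Z^2}-2\ln\Big(1+\frac1z\Big),\\
g_1&=\frac4{Z^2}-\frac5Z+\Big(\frac1z+\frac4Z\Big)L-2\ln\Big(1+\frac1z\Big).
\end{aligned}\tag{16}
$$

After Wick rotation, Eqs. (5) and (6) give

$$
C^{\tilde\kappa}=-\frac x2\int_0^\infty dz\,\frac{f+xz\,g}{(1+xz)^2},\qquad C^{\tilde\lambda}=\frac{x^2}{2}\int_0^\infty dz\,\frac{z\,(f-g)}{(1+xz)^2}.\tag{17}
$$

The overall constant is common to both couplings and both orders, and we have fixed it from the known $C_0^{\tilde\kappa}$ [1,6].

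Since $f$ and $g$ fall at least as fast as $\ln z/z$, both integrals converge, and setting $d=4$ in them is justified. Momenta above a cutoff $\Lambda$ contribute only $m_t^2/4\Lambda^2$, times $1+O(a\ln(\Lambda^2/m_t^2))$. Thus cutoff independence survives the QCD corrections. Without the subtraction, as in a quark EDM, both integrals would diverge, that for $\tilde\lambda$ starting at order $a$.

To evaluate Eq. (17), let $I[X]=\int_0^\infty dz\,X/(1+xz)$. Then

$$
C^{\tilde\lambda}=-\frac{x^2}{2}\frac{d}{dx}I[f-g],\qquad C^{\tilde\kappa}=C^{\tilde\lambda}-\frac x2I[f].\tag{18}
$$

The substitution $z\to1/\xi-1$ yields

$$
I\Big[\frac1Z\Big]=\frac{\ln x}{u},\quad I\Big[\frac LZ\Big]=\frac Du,\quad I\Big[\frac Lz\Big]=\frac{\pi^2}{6}-D,\quad I\Big[\ln\Big(1+\frac1z\Big)\Big]=\frac Hx .
$$

Higher powers of $1/Z$ follow from $u\,I[X/Z]=x\,I[X]-\int_0^\infty dz\,X/Z$. Hence

$$
\begin{aligned}
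I[f_1]&=\frac{7xD}{u^2}-\frac{2H}{x}-\frac{x^2-19x+2}{2u^3}\ln x+\frac{7-23x}{2u^2},\\
I[g_1]&=\frac{\pi^2}{6}+(5-x)\Big(\frac Du+\frac{\ln x}{u^2}\Big)-\frac4u-\frac{2H}{x}.
\end{aligned}\tag{19}
$$

Inserting these in Eq. (18), with $dD/dx=\ln x/(xu)$, gives Eq. (4). In the same way $f_0$ and $g_0$ give Eq. (3).

The operator $O_7$ mixes into no other operator under QCD. With $\eta=\alpha_s(\mu_0)/\alpha_s(\mu_b)$, its NLO evolution to the $b$ scale is [11]

$$
C^j(\mu_b)=\eta^{16/23}\Big[C^j(\mu_0)-\frac{37208}{4761}\,\frac{\alpha_s(\mu_b)-\alpha_s(\mu_0)}{4\pi}\,C_0^j\Big].\tag{20}
$$

For $x=4.1$ we have $C_0^{\tilde\kappa}=0.432$, $C_1^{\tilde\kappa}=2.371$, $C_0^{\tilde\lambda}=0.146$ and $C_1^{\tilde\lambda}=-1.642$. The evolved coefficients are listed in the Table. For $\mu_0=m_t$,

$$
{\rm Im}\,C_7(4.8\ {\rm GeV})=0.269\,\tilde\kappa+0.073\,\tilde\lambda=0.269\,(\tilde\kappa+0.27\,\tilde\lambda).\tag{21}
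$$

For $\tilde\kappa$ the matching and running corrections nearly cancel, and the scale dependence falls from $\pm7\%$ to $\pm1.5\%$. For $\tilde\lambda$ they add, and the result lies outside the whole LO range. Scale variation should therefore be taken only as a guide to the remaining error. The combination probed by $b\to s$ decays changes from $\tilde\kappa+0.34\tilde\lambda$ to $\tilde\kappa+0.27\tilde\lambda$.

Earlier limits on these couplings from $CP$ violation in $B$ decays have used the rate asymmetry in $B\to X_s\gamma$ [5]. Rate asymmetries need a strong phase. For instance, the asymmetry in $B\to K^*\gamma$ gives $-0.064<{\rm Im}\,C_7<0.094$ at 95% C.L. if the absorptive part of the amplitude has its estimated value, $-0.027$ [12]. By Eq. (21) this means $-0.24<\tilde\kappa+0.27\tilde\lambda<0.35$, but the estimate is uncertain by $\pm0.016$. The asymmetry ${\sf A}_2$ of Ref. [1] needs no strong phase, but it is proportional to the effective $C_9$. We use instead the asymmetry $A_7$, whose sensitivity to such phases was pointed out by Bobeth, Hiller and Piranishvili [13]. It requires the $B$ flavour, which the kaon charge supplies.

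We neglect $m_s$, the lepton mass, the $K^*$ width, QED corrections and $V_{us}^*V_{ub}$. In the conventions of Ref. [14], the angular distribution contains the term $\frac{9}{32\pi}I_7\,\omega$, where

$$
\omega=\sin2\theta_K\sin\theta_l\sin\varphi,\qquad I_7=\sqrt2\,{\rm Im}\big(A_0^LA_\parallel^{L*}-A_0^RA_\parallel^{R*}\big).
$$

The transversity amplitudes are $A_j^{L,R}={\cal V}_j\mp{\cal A}_j$, with [14,15]

$$
\begin{aligned}
{\cal A}_0&=-\frac{8{\cal N}M_Bm_{K^*}}{\sqrt{q^2}}\,C_{10}A_{12},&{\cal V}_0&=-\frac{8{\cal N}M_Bm_{K^*}m_b}{(M_B+m_{K^*})\sqrt{q^2}}\,C_7T_{23}+h_0,\\
{\cal A}_\parallel&=-\sqrt2\,{\cal N}(M_B+m_{K^*})\,C_{10}A_1,\quad&{\cal V}_\parallel&=-\frac{2\sqrt2\,{\cal N}m_b\Delta}{q^2}\,C_7T_2+h_\parallel .
\end{aligned}\tag{22}
$$

Here $q^2$ is the dilepton mass squared, $\Delta=M_B^2-m_{K^*}^2$, and $A_{12},A_1,T_{23},T_2$ are real form factors. The normalization is ${\cal N}^2=G_F^2\alpha^2|V_{ts}^*V_{tb}|^2q^2k_*/(3\cdot2^9\pi^5M_B^2)$, with $k_*$ the $K^*$ momentum in the $B$ rest frame. The $h_j$ contain the $C_9$ term and all non-local contributions. We allow them to be arbitrary complex functions of $q^2$. They carry no weak phase, so the conjugate decay follows from $C_7\to C_7^*$ alone.

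Because ${\cal A}_j$ is real, $I_7=2\sqrt2\,({\cal A}_0\,{\rm Im}{\cal V}_\parallel-{\cal A}_\parallel\,{\rm Im}{\cal V}_0)$ is linear in $h_j$. These terms cancel in the difference between the two decays,

$$
I_7-\bar I_7=\frac{64\,{\cal N}^2M_Bm_{K^*}m_b}{(q^2)^{3/2}}\big[2\Delta A_{12}T_2-q^2A_1T_{23}\big]\,C_{10}\,{\rm Im}\,C_7 .\tag{23}
$$

This cancellation is implicit in the known expressions for $I_7$ [13,14]. The asymmetry $A_7$ is the integral of Eq. (23) over a $q^2$ window, divided by the summed rate in that window. That rate is measured, so the $h_j$ need not be calculated.

The statistical error can also be bounded for all $h_j$. Following the method of moments [16], estimate $A_7$ from the $N$ events in the window by $\frac5{2N}\sum_i(\pm\omega_i)$, with opposite signs for $\bar B$ and $B$. The mean of $\pm\omega$ is $\frac25A_7$, so the estimate is unbiased. The mean of $\omega^2$ is $[48F_L+24(1-F_L)-16S_3]/175$, where $F_L$ is the longitudinal fraction and $S_3$ the $CP$ averaged coefficient of the $\cos2\varphi$ term. Since $|S_3|\le(1-F_L)/2$,

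$$
\sigma^2(A_7)=\frac1N\Big[\frac{6+6F_L-4S_3}{7}-A_7^2\Big]\le\frac{12}{7N}.\tag{24}
$$

For an estimate we choose $0.1<q^2<6\ {\rm GeV}^2$ and hold the form factors at their $q^2=0$ values [15], $A_{12}=0.256$, $T_2=0.282$, $A_1=0.269$ and $T_{23}=0.668$. We take $m_b=4.1$ GeV, $C_{10}=-4.2$, $\alpha=1/133$, $|V_{ts}^*V_{tb}|=0.041$ and $\tau_B=1.52$ ps. Eq. (23) then gives

$$
\tfrac12\,\tau_B\int dq^2\,(I_7-\bar I_7)\simeq-2.1\times10^{-7}\,{\rm Im}\,C_7 .
$$

The branching fraction in this window, measured with muons, is about $2.6\times10^{-7}$ [17]. With Eq. (21), $|A_7|\simeq0.215\,|\tilde\kappa+0.27\tilde\lambda|$. Take a sample of $10^4$ $B\to K^*e^+e^-$ events with $N=2000$ in the window, corresponding to a total branching fraction of $1.3\times10^{-6}$. Then $\sigma(A_7)\le0.0293$, and a null result would give

$$
|\tilde\kappa+0.27\,\tilde\lambda|<0.22\qquad{\rm at}\ 90\%\ {\rm C.L.}\tag{25}
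$$

The individual bounds are $|\tilde\kappa|<0.22$ and $|\tilde\lambda|<0.82$. As in Ref. [1], only statistical errors are included. The form factors make the normalization uncertain by about 20%.

To conclude, we have extended the contribution of $\tilde\kappa$ and $\tilde\lambda$ to $b\to s\gamma$ and $b\to s\ell^+\ell^-$ from one loop to two, and shown that it remains cutoff independent. Together with $A_7$, this gives a relation between the couplings and an observable which is accurate to NLO in QCD and needs no calculation of charm loops. The projected bound on $\tilde\kappa$ is about half that of Ref. [1]. That statistical gain is due to the known asymmetry $A_7$; the new result is Eq. (4). Eq. (25) is a projection, and it does not surpass the LHC or single-coupling EDM limits. LHCb has now measured $A_7$ [18], and fits with complex Wilson coefficients and free hadronic terms exist [19]. We have not reanalysed those data, but Eq. (21) converts any such determination of ${\rm Im}\,C_7$ into an NLO bound on the $W$ couplings.

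---

[1] N. Sinha and R. Sinha, hep-ph/9707416.

[2] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. **B282**, 253 (1987).

[3] ATLAS Collaboration, arXiv:2603.22478; CMS Collaboration, arXiv:2608.18245.

[4] W. J. Marciano and A. Queijeiro, Phys. Rev. D **33**, 3449 (1986).

[5] V. Cirigliano, A. Crivellin, W. Dekens, J. de Vries, M. Hoferichter and E. Mereghetti, arXiv:1903.03625.

[6] X.-G. He and B. McKellar, Phys. Lett. B **320**, 165 (1994).

[7] C. Bobeth and U. Haisch, JHEP **09** (2015) 018.

[8] T. Hurth, S. Renner and W. Shepherd, arXiv:1903.00500; W. Dekens and P. Stoffer, JHEP **10** (2019) 197.

[9] M. Ciuchini, G. Degrassi, P. Gambino and G. F. Giudice, hep-ph/9710335.

[10] C. Bobeth, M. Misiak and J. Urban, Nucl. Phys. **B574**, 291 (2000).

[11] K. Chetyrkin, M. Misiak and M. Münz, Phys. Lett. B **400**, 206 (1997).

[12] A. Paul and D. M. Straub, arXiv:1608.02556.

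[13] C. Bobeth, G. Hiller and G. Piranishvili, JHEP **07** (2008) 106.

[14] W. Altmannshofer, P. Ball, A. Bharucha, A. J. Buras, D. M. Straub and M. Wick, JHEP **01** (2009) 019.

[15] A. Bharucha, D. M. Straub and R. Zwicky, JHEP **08** (2016) 098.

[16] F. Beaujean, M. Chrząszcz, N. Serra and D. van Dyk, Phys. Rev. D **91**, 114012 (2015).

[17] LHCb Collaboration, arXiv:1606.04731.

[18] LHCb Collaboration, arXiv:2512.18053.

[19] W. Altmannshofer, S. G. Christensen and P. Stangl, arXiv:2603.27753.

---

**TABLE.** The coefficients at $\mu_b=4.8$ GeV for three matching scales, with $x=4.1$ and $\alpha_s(\mu_b)=0.214$. The LO values are $\eta^{16/23}C_0^j$, and the NLO values follow from Eqs. (2) and (20).

| $\mu_0$ | $\alpha_s(\mu_0)$ | $C^{\tilde\kappa}$, LO | $C^{\tilde\kappa}$, NLO | $C^{\tilde\lambda}$, LO | $C^{\tilde\lambda}$, NLO |
|---|---|---|---|---|---|
| $m_t/2$ | 0.120 | 0.289 | 0.272 | 0.098 | 0.071 |
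| $m_t$ | 0.1085 | 0.269 | 0.269 | 0.091 | 0.073 |
| $2m_t$ | 0.099 | 0.253 | 0.264 | 0.085 | 0.074 |
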